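\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label={\upshape(\roman*)}}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{NaC}{Notations and conventions}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Loc}{\mathcal{L}\mathrm{oc}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\rH}{\mathrm{H}}
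\newcommand{\rB}{\mathrm{B}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\git}{/\!\!/}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\BPS}{\mathrm{BPS}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Vect}{Vect}

\title{Langlands duality for Anosov torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the cohomological Donaldson--Thomas invariants of the $G$-character stack of a torus bundle over the circle with Anosov monodromy, for every connected reductive group $G$. The answer is the equivariant cohomology of the space of homomorphisms from $\pi_1\times\SU(2)$ to a maximal compact subgroup. As an application, we prove Safronov's Langlands duality conjecture for all of these $3$-manifolds and all simply connected or adjoint semisimple groups, including the spin groups and the exceptional groups. The duality holds both for the full cohomology and for the BPS cohomology.
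\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivations}

Let $M$ be a closed oriented $3$-manifold and $G$ a connected reductive group. The character stack $\Loc_G(M)$ is $(-1)$-shifted symplectic \cite{PTVV} and is oriented by the torsion volume form \cite{NS}. It therefore carries a Donaldson--Thomas (DT) perverse sheaf $\varphi$ \cite{BBBBJ}. Let $p\colon\Loc_G(M)\to\mathrm{Loc}_G(M)$ be the good moduli morphism, and set
\[
\DT^*_G(M)=\rH^*(\Loc_G(M),\varphi),\qquad
\BPS^*_G(M)=\rH^*(\mathrm{Loc}_G(M),{}^p\mathcal{H}^0(p_*\varphi)).
\]
The second space is the BPS cohomology of \cite{BDIKP}; we use it only for semisimple $G$. The first is expected to be the space of states of the Kapustin--Witten theory at a generic parameter. The S-duality of that theory leads to the following conjecture of Safronov; see \cite[\S10.3]{BDIKP} and the survey \cite{Dav26}.

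\begin{conjecture}\label{conj}
Let $G$ be semisimple, with Langlands dual group $G^\vee$. There are isomorphisms of graded vector spaces $\DT^*_G(M)\cong\DT^*_{G^\vee}(M)$ and $\BPS^*_G(M)\cong\BPS^*_{G^\vee}(M)$.
\end{conjecture}

Hennecart and Kinjo \cite{HK} reduced the first isomorphism to a statement about BPS cohomology. Kaubrys \cite{Kau} proved it for the $3$-torus and $G=\SL_n$ with $n$ prime. For $\Sigma\times S^1$, Kinjo \cite{Kin25} expressed the BPS cohomology through local systems with torsion holonomy along $S^1$, and he conjectured a similar description for Seifert manifolds. In physics, Henningson and Wyllard \cite{HW1,HW2} tested S-duality on the $3$-torus by counting flat connections and bound states. There is a parallel conjecture for skein modules \cite{Jor}, and the skein modules of torus bundles have been computed for $\SL_2$ \cite{Kinnear} and $\GL_n$ \cite{BJVV}.

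This paper treats the mapping tori of Anosov automorphisms of the $2$-torus. These manifolds have Sol geometry and admit no Seifert fibration. An example is the $0$-surgery on the figure-eight knot. We know of no earlier proof of Conjecture~\ref{conj} for any of them.

\subsection{Main result}

Let $\gamma\in\SL_2(\Z)$ satisfy $|\tr\gamma|>2$, let $M$ be its mapping torus, and put $\pi=\pi_1(M)$. For a maximal compact subgroup $K\subset G$, let
\[
\CR_G=\Hom(\pi\times\SU(2),K)
\]
be the space of continuous homomorphisms.

\begin{theorem}[= Theorems~\ref{thm-DT} and~\ref{thm-BPS}]\label{thm-A}
For every connected reductive group $G$, there is an isomorphism of graded vector spaces
\[
\DT^*_G(M)\cong\rH^*_K(\CR_G).
\]
If $G$ is semisimple, then $\BPS^*_G(M)$ is concentrated in degree zero. Its dimension is the number of conjugacy classes in $\CR_G$ with finite centralizer.
\end{theorem}

For instance, let $\kappa$ be the number of fixed points of $\gamma$ on $(\Z/2)^2$. For both $\SL_2$ and $\PGL_2$ one finds
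\[
\dim\DT^0_G(M)=|\tr\gamma|+2\kappa,\qquad \dim\BPS^0_G(M)=\tfrac12\bigl(|2+\tr\gamma|+3\kappa\bigr).
\]
Our main result says that this agreement persists in all Lie types.

\begin{theorem}\label{thm-B}
Conjecture~\ref{conj} holds for $M$ and every semisimple group $G$ which is simply connected or adjoint.
\end{theorem}

The even orthogonal and half-spin groups are self-dual. Thus the only almost simple groups that remain open for $M$ are the intermediate quotients of $\SL_n$. The isomorphisms in Theorem~\ref{thm-B} are not claimed to be canonical.

The proof has three steps.
\begin{enumerate}
\item The holonomy along the torus is quasi-unipotent. Once its torsion part is fixed, the character stack is the critical locus of a function which is linear in one variable. Dimensional reduction \cite{Dav17,Kin22} then leads to a stack of Weil--Deligne parameters, whose homology gives Theorem~\ref{thm-A}.
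\item Lusztig's generalized Springer correspondence \cite{Lus84} rewrites the answer in terms of cuspidal local systems on centralizers of commuting pairs.
\item We match these cuspidal objects for $G$ and $G^\vee$, compatibly with $\gamma$. For classical groups the matching is a Fourier transform on the four $2$-torsion points of the torus. It is a bijective counterpart of the theta function identities in \cite{HW1,HW2}.
\end{enumerate}

\begin{NaC}\leavevmode
\begin{itemize}
\item We work over $\C$, and cohomology has complex coefficients. The Lie algebra of $G$ carries a fixed invariant form $\langle\,,\rangle$, negative definite on that of $K$.
\item We put $\Lambda=\Z^2$, so that $\pi=\Lambda\rtimes\langle\mathsf{t}\rangle$ with $\mathsf{t}\alpha\mathsf{t}^{-1}=\gamma\alpha$. The eigenvalues of $\gamma$ are $\lambda^{\pm1}$.
\item The group of finite order characters of $\Lambda$ is denoted by $E$ and written additively.
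\item Quotients $X/H$ of varieties are stacks, and $X\git H$ is the affine quotient.
\item Levi subgroups contain a fixed maximal torus, compatible with $K$. The Weyl group of a Levi subgroup $L$ is $W(L)$, and $W_L=\mathrm{N}_G(L)/L$. We identify these with the corresponding groups for $L^\vee\subset G^\vee$.
\end{itemize}
\end{NaC}

\section{Character stacks of Anosov torus bundles}

In this section, we give a global critical chart for $\Loc_G(M)$ and identify the DT perverse sheaf in it.

Let $\rho\colon\Lambda\to G$ be a homomorphism with finite image. Let $H=H_\rho$ be its centralizer, with Lie algebra $\fh$, and put
\[
\tilde H=\{t\in G\mid t\rho(\alpha)t^{-1}=\rho(\gamma\alpha)\text{ for all }\alpha\in\Lambda\}.
\]
This is either empty or a coset of $H$ in the normalizer of $\rho(\Lambda)$. On $\tilde H\times\fh\times\fh$ consider the function $F(t,e,f)=\langle f,\Ad_te-\lambda e\rangle$. We set
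\begin{align*}
P_\rho&=\{(t,e)\in\tilde H\times\fh\mid\Ad_te=\lambda e\},\\
X_\rho&=\Crit(F)=\{(t,e,f)\mid\Ad_te=\lambda e,\ \Ad_tf=\lambda^{-1}f,\ [e,f]=0\}.
\end{align*}
Since $|\lambda|\neq1$, these equations force $e$ and $f$ to be nilpotent. Choose nonzero linear forms $\xi,\eta$ on $\Lambda_\C$ with $\xi\circ\gamma=\lambda\xi$ and $\eta\circ\gamma=\lambda^{-1}\eta$.

\begin{proposition}\label{prop-chart}
\begin{enumerate}
\item The formulas $\mathsf{t}\mapsto t$ and $\alpha\mapsto\rho(\alpha)\exp(\xi(\alpha)e+\eta(\alpha)f)$ define an isomorphism
\[
\coprod_{[\rho]}X_\rho/H_\rho\cong\Loc_G(M)_{\mathrm{cl}}.
\]
The union runs over conjugacy classes, and only finitely many terms are nonempty.
\item The d-critical structure induced on $X_\rho$ has weight one for the scaling of $f$.
\end{enumerate}
\end{proposition}

\begin{proof}
Embed $G$ in $\GL_n$. Given a homomorphism $\pi\to G$, at most $n$ characters of $\Lambda$ occur in $\C^n$, and $\gamma$ permutes them. They are therefore killed by $N=|\det(\gamma^{n!}-1)|\neq0$.

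Let $A$ be a finitely generated $\C$-algebra and $\varrho\colon\pi\to G(A)$ a homomorphism. By the above, $\varrho(\alpha)^N$ is unipotent for $\alpha\in\Lambda$. Put $\nu(\alpha)=N^{-1}\log\varrho(\alpha)^N$ and $\rho=\varrho|_\Lambda\cdot\exp(-\nu)$. We see that $\varrho$ extends uniquely to the group scheme
\[
\Pi=(\Lambda_\C\times\Lambda/N\Lambda)\rtimes\Z,\qquad\Lambda_\C\cong\mathbb{G}_{\mathrm{a}}^2.
\]
The scheme $\Hom(\Lambda/N\Lambda,G)$ is a finite disjoint union of $G$-orbits. Writing $\nu=\xi e+\eta f$, we obtain (i).

Next, we claim that $\Map(\rB\Pi,\rB G)\to\Loc_G(M)$ is an equivalence of derived stacks. We argue as for torsion loops in \cite[\S4.1]{Kin25}. The classical truncations agree, so it suffices to show that $\Lambda_\C\times\Lambda/N\Lambda$ and $\Lambda$ have the same cohomology with coefficients in any rational representation. By d\'evissage we may take a character of $\Lambda/N\Lambda$. Both cohomologies vanish if the character is nontrivial, and both equal $\bigwedge^*\Lambda_\C^*$ otherwise. This proves the claim.

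The same comparison shows that integration over $M$ is integration over $\rB\Pi$ against an element of $\bigwedge^2\Lambda_\C$. Scaling one eigenline of $\gamma$ by $c$ is an automorphism of $\Pi$ which multiplies this element by $c$. Hence it multiplies the symplectic form of \cite[Theorem 2.5]{PTVV}, and the associated d-critical structure, by $c$.
\end{proof}

Fix $\rho$ and write $P=P_\rho$. Let $O\subset\fh$ be a nilpotent $H$-orbit, with preimage $P_O\subset P$. Choose a Jacobson--Morozov homomorphism $\phi\colon\SL_2\to H$ for an element $e\in O$, and let $h$ be its neutral element. Let $R\subset H$ and $\tilde R\subset\tilde H$ be the subsets of elements commuting with $\phi$.

The centralizer of $e$ is $R\ltimes U$, where the unipotent group $U$ acts simply transitively on the possible choices of $\phi$. It follows that
\begin{equation}\label{eq-stratum}
P_O=H\times^{R\ltimes U}\bigl(\phi(\lambda^{1/2})\tilde RU\bigr),\qquad\phi(c):=\phi(\operatorname{diag}(c,c^{-1})).
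\end{equation}
Thus $P_O$ is empty or smooth of dimension $\dim H$. In particular, $P$ is a complete intersection in $\tilde H\times\fh$. This is the usual argument for Weil--Deligne parameters \cite{Hel}.

\begin{lemma}\label{lem-dcrit}
Let $s$ be the d-critical structure of Proposition~\ref{prop-chart}, and $s_F$ the one defined by $F$. There is an $H$-equivariant automorphism $\Phi$ of $X_\rho$, linear over $P$, such that $\Phi^*s_F=s$.
\end{lemma}

\begin{proof}
Put $V=\tilde H\times\fh$ and $\sigma(t,e)=\Ad_te-\lambda e$. Let $I$ be the ideal of $X_\rho$ in $V\times\fh$. By \cite[\S2.1]{Joy}, the section $s$ is represented modulo $I^2$ by a function $F'$ whose derivatives lie in $I$. We may take $F'$ to be $H$-invariant and linear in $f$.

The part of $I$ of degree zero in $f$ is generated by $\sigma$. Therefore $F'=\langle f,C\sigma\rangle$ for an equivariant map $C\colon V\to\operatorname{End}\fh$. Set $\Phi(v,f)=(v,C(v)^{\mathsf T}f)$, so that $\Phi^*F=F'$. The identity
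\[
\partial_vF'=\Phi^*\partial_vF+\langle f,(\partial_vC)\sigma\rangle
\]
shows that $\Phi$ maps $X_\rho$ to itself. Since $X_\rho$ is the abelian cone over $P$ of $\operatorname{coker}(d\sigma)$, it remains to show that $C$ is invertible on $\operatorname{coker}(d\sigma_v)$ for each $v\in P$.

Split $\sigma=(\sigma_1,\sigma_2)$ so that $d\sigma_1$ vanishes and $d\sigma_2$ is surjective at $v$. Split $f=(f_1,f_2)$ dually, and take the entries of $\sigma_2$ as part of a coordinate system. The smooth locus $\{\sigma_2=0,\ \partial_{\sigma_2}F=0\}$ is a minimal embedding of $X_\rho$ at $(v,0)$. On it we have $F'=\langle f_1,C'\sigma_1\rangle$, where $C'(v)$ is the map on the cokernel. By \cite[Proposition 2.7]{Joy}, the critical locus of this function is $X_\rho$ near $(v,0)$. Restricting to $f=0$, we find that $C'\sigma_1$ and $\sigma_1$ generate the same ideal. As $\sigma_1$ is a regular sequence, $C'(v)$ is invertible.
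\end{proof}

\begin{proposition}\label{prop-dimred}
The direct image of $\varphi$ along $X_\rho/H\to P/H$ is the dualizing complex of $P/H$.
\end{proposition}

\begin{proof}
Let $\varphi_F$ be the perverse sheaf of vanishing cycles of $F$ on $X_\rho/H$. The stack $P/H$ has virtual dimension zero, so the assertion for $\varphi_F$ is the dimensional reduction theorem \cite[Theorem A.1]{Dav17}, \cite{Kin22}. By Lemma~\ref{lem-dcrit}, we have $\varphi\cong\Phi^*\varphi_F\otimes\mathcal L$, where the rank one local system $\mathcal L$ compares two orientations. We must show that $\mathcal L$ is trivial.

The stack $X_\rho/H$ contracts onto the smooth stack $\tilde H/H$. Let $\mathcal U\subset\tilde H/H$ be the locus where $\lambda^{\pm1}$ are not eigenvalues of $\Ad_t|_\fh$. It is open in $X_\rho/H$. It is dense in $\tilde H/H$, because every component of $\tilde H$ contains an element of finite order. So it suffices to trivialize $\mathcal L$ on $\mathcal U$.

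The sheaf $\varphi_F$ is constant on $\mathcal U$, since there $F$ is a perfect pairing between $e$ and $f$. The restriction $\varphi|_{\mathcal U}$ is the local system of square roots of the torsion, regarded by Poincar\'e duality as a section of $(\det\mathbb L_{\mathcal U})^{\otimes2}$.

The torsion of a mapping torus is, up to sign, the tautological trivialization of the determinant of the cone of $1-\mathsf t$ on
\[
\rH^*(\Lambda,\mathfrak g)=\fh\otimes\textstyle\bigwedge^*\Lambda_\C^*.
\]
Degree zero contributes a volume form $\mathrm{vol}$ on the stack $\mathcal U$. Degree two is dual to degree zero and contributes $\pm\mathrm{vol}$, because $\Ad_t|_\fh$ is orthogonal. Degree one contributes the function
\[
\bigl(\det(1-\lambda\Ad_t|_\fh)\det(1-\lambda^{-1}\Ad_t|_\fh)\bigr)^{\pm1}.
\]
By orthogonality again, the two determinants differ by a locally constant factor. Hence the torsion has a global square root, and $\varphi|_{\mathcal U}$ is constant.
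\end{proof}

\section{DT cohomology and BPS sheaves}

In this section, we prove Theorem~\ref{thm-A}.

\begin{theorem}\label{thm-DT}
There are isomorphisms of graded vector spaces
\[
\DT^*_G(M)\cong\bigoplus_{[\rho,\phi]}\rH^*_R(\tilde R)\cong\rH^*_K(\CR_G).
\]
\end{theorem}

\begin{proof}
A homomorphism $\pi\to K$ has finite image on $\Lambda$, by Proposition~\ref{prop-chart}. Conjugacy classes of commuting pairs $(\rho,\phi)$ are the same in $K$ and in $G$. Moreover, $R$ and $\tilde R$ retract onto their intersections with $K$. This gives the second isomorphism.

By \eqref{eq-stratum}, we have $\rH^{\mathrm{BM}}_{-*}(P_O/H)\cong\rH^*_R(\tilde R)$. In view of Proposition~\ref{prop-dimred}, we must show that the strata contribute independently to $\rH^{\mathrm{BM}}_{-*}(P/H)$.

Let $c\in\Gm$ act by $e\mapsto c^{-2}e$. For an invariant locally closed subset $Y\subset P$, let $\mathsf M(Y)$ be its $H\times\Gm$-equivariant Borel--Moore homology. This is a module over $\C[\fh]^H[u]$. The reductive stabilizer of $e$ is now $R\times\Gm$, embedded by $(r,c)\mapsto(r\phi(c),c)$. Hence
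\[
\mathsf M(P_O)\cong\rH^*_R(\tilde R)[u],
\]
and a polynomial $q$ acts through $q(x+uh,u)$, where $x$ ranges over a Cartan subalgebra $\mathfrak t_R$ of $R$.

Number the orbits $O_1,O_2,\dots$ by weakly increasing dimension, and let $j>i$. Then no element of $h_j+\mathfrak t_{R_j}$ is conjugate to $h_i$. Otherwise a conjugate of $e_j$ would lie in the $2$-eigenspace of $\operatorname{ad}h_i$, which is contained in $\overline{O}_i$.

The image of $h_j+\mathfrak t_{R_j}$ in $\fh\git H$ is closed. So there is a homogeneous $q\in\C[\fh]^H[u]$ which satisfies $q(h_i,1)=1$ and kills $\mathsf M(P_{O_j})$ for all $j>i$. On $\mathsf M(P_{O_i})$ it acts as a monic polynomial in $u$, hence injectively. It follows that the connecting map
\[
\mathsf M\bigl(\textstyle\bigcup_{j>i}P_{O_j}\bigr)\longrightarrow\mathsf M(P_{O_i})
\]
vanishes. Thus $\mathsf M(P)$ is an iterated extension of the free $\C[u]$-modules $\mathsf M(P_{O_i})$. Reducing modulo $u$ gives the result.
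\end{proof}

For a Levi subgroup $L$, put $S_L=\mathrm Z(L)^\circ$. Let $\CR_L^{\mathrm{disc}}\subset\CR_L$ consist of the homomorphisms whose centralizer in $L$ is finite modulo $S_L$. We define the $W_L$-module
\[
D_L=\rH^0(\CR_L^{\mathrm{disc}}).
\]

\begin{proposition}\label{prop-levi}
We have
\[
\rH^*_K(\CR_G)\cong\bigoplus_{[L]}\bigl(D_L\otimes\rH^*(S_L)\otimes\rH^*(\rB S_L)\bigr)^{W_L},
\]
where the sum runs over conjugacy classes of Levi subgroups.
\end{proposition}

\begin{proof}
In this proof all groups are replaced by their compact forms. Take $(\rho,\phi,t)\in\CR_G$ and a maximal torus $S$ of its centralizer. Then $S=S_L$ for $L=\mathrm C_K(S)$. By the theory of Cartan subgroups \cite[IV.4]{BtD}, every element of $R^\circ t$ is $R^\circ$-conjugate into $St$. Furthermore, $S$ is a maximal torus in the $R$-centralizer of each element of $St$. So the class of $L$ is locally constant on $\CR_G$.

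Let $Y$ be the locus where this class is $[L]$. The fibres of $K\times^{\mathrm N_K(L)}\CR_L^{\mathrm{disc}}\to Y$ are quotients of compact groups by normalizers of maximal tori. They are rationally acyclic, and therefore $\rH^*_K(Y)=\rH^*_L(\CR_L^{\mathrm{disc}})^{W_L}$.

A component of $\CR_L^{\mathrm{disc}}/L$ is the quotient of $St$ by a finite extension of $S$ acting through translations. Its cohomology is thus that of $L_{\mathrm{ab}}/L_{\mathrm{ab}}$, by pullback along the holonomy of $\mathsf t$.
\end{proof}

\begin{theorem}\label{thm-BPS}
If $G$ is semisimple, then $\BPS^*_G(M)\cong D_G$, placed in degree zero.
\end{theorem}

\begin{proof}
Closed points of $X_\rho/H$ are semisimple representations, so they satisfy $e=f=0$. Hence the good moduli space is homeomorphic to $\tilde H\git H$. By Proposition~\ref{prop-dimred} and \eqref{eq-stratum}, the complex $p_*\varphi$ is an iterated extension of the direct images of the constant sheaves on the components of the stacks $\tilde R/R$.

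Consider a component with Cartan coset $St$. Applying the acyclicity argument above fibrewise over $\tilde R\git R$, we see that its contribution is a direct summand of $g_*\C_{St}\otimes\rH^*(\rB S)$. Here $g\colon St\to\tilde H\git H$ is a finite map.

If $S$ is trivial, the contribution is a rank one skyscraper sheaf in degree zero. Otherwise it lies in positive perverse degrees, and its perverse cohomology sheaves have no punctual subobjects. So the connecting maps out of degree zero vanish, and the theorem follows.
\end{proof}

\section{Reduction to cuspidal local systems}

In this section, we reduce Theorem~\ref{thm-B} to a statement about cuspidal local systems.

Let a group act on a semisimple $\C$-linear category $\CB$. For a group element $g$, put
\[
\Tr(g,\CB)=\bigoplus_{c}\Hom(c,gc),
\]
where $c$ runs over the classes of simple objects. An element $g'$ induces an isomorphism $\Tr(g,\CB)\cong\Tr(g'gg'^{-1},\CB)$.

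If the group acts on a set $Y$, let $\Vect[Y]$ be the category of finite-dimensional $Y$-graded vector spaces. Then $\Tr(g,\Vect[Y])=\C[Y^g]$. More generally, for local systems on a groupoid with finite automorphism groups, taking characters identifies $\Tr(g,-)$ with the functions on isomorphism classes of the fixed point groupoid.

Let $A$ be a normal subgroup which acts with finite stabilizers on simple objects. Write $\CB^A$ for the category of $A$-equivariant objects which have finite multiplicities and are supported on finitely many orbits. If $g$ preserves only finitely many orbits, the character theory of the stabilizers gives a natural isomorphism
\begin{equation}\label{eq-clifford}
\Tr(g,\CB^A)\cong\Bigl(\prod_{a\in A}\Tr(ag,\CB)\Bigr)^A.
\end{equation}

Now let $L$ be a connected reductive group. Consider pairs $(\rho,e)$, where $\rho\colon\Lambda\to L$ has finite image and $e\in\operatorname{Lie}H_\rho$ is nilpotent. Let $\CC_L$ be the direct sum, over the $L$-orbits of such pairs, of the categories of equivariant local systems. The automorphism $\gamma$ of $\Lambda$ acts on $\CC_L$. The classes of the fixed point groupoid are the components of the stacks $\tilde R/R$, so that
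\begin{equation}\label{eq-H0}
\rH^0(\CR_L)\cong\Tr(\gamma,\CC_L).
\end{equation}

We call $\rho$ \emph{isolated} if the connected centre of $H_\rho^\circ$ is $\mathrm Z(L)^\circ$. A simple object is \emph{cuspidal} if $\rho$ is isolated and its restriction to an $H_\rho^\circ$-orbit is a sum of cuspidal local systems in the sense of \cite{Lus84}. These objects span a subcategory $\CS_L\subset\CC_L$.

The group $\rho(\Lambda)$ is central in $H_\rho$. So $\Lambda$ acts on a simple object through a character $\theta\in E$, which we call its \emph{charge}.

For a Levi subgroup $L\subset G$, the group $\Gamma=\langle\gamma\rangle\times W_L$ acts on $\CS_L$. We set
\[
\sT_L=\bigoplus_{w\in W_L}\Tr(\gamma w,\CS_L).
\]
This is a $W_L$-graded $W_L$-module, finite-dimensional by Proposition~\ref{prop-chart}.

\begin{lemma}\label{lem-springer}
There is an equivalence $\CC_G\simeq\bigoplus_{[L]}\CS_L^{W_L}$. It is compatible with $\gamma$ and with the automorphisms of $G$ which preserve the invariant form.
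\end{lemma}

\begin{proof}
We recall the generalized Springer correspondence for a connected reductive group $H^\circ$ in its Lie algebra form \cite{Lus84,Lus87,Mir}. Let $L_1$ be a Levi subgroup, and $\mathfrak z$ the centre of its Lie algebra. Take an $\mathrm N(L_1)$-equivariant local system on a nilpotent orbit $O$ of $L_1$ which is cuspidal for $L_1$. It induces a local system on $H^\circ\times^{\mathrm N(L_1)}(\mathfrak z^{\mathrm{reg}}+O)\subset\fh$. Take the intermediate extension and then the Fourier transform. Summed over the classes of $(L_1,O)$, this functor is an equivalence onto the semisimple category of equivariant perverse sheaves on the nilpotent cone.

The construction is natural in $H^\circ$, so it passes to $H$-equivariant objects for $H=H_\rho$; compare \cite{AMS}. It commutes with $\gamma$, since it depends only on the subgroup $H_\rho$.

Finally, $L_1\mapsto L=\mathrm C_G(\mathrm Z(L_1)^\circ)$ is a bijection from the Levi subgroups of $H_\rho^\circ$ to those of $G$ in which $\rho$ is isolated. (Here Levi subgroups need not contain the fixed torus.) Under this bijection $\mathrm N_H(L_1)=H\cap\mathrm N_G(L)$, and the lemma follows.
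\end{proof}

\begin{proposition}\label{prop-reduction}
Let $G$ be semisimple. Assume that $\sT_L\cong\sT_{L^\vee}$ as $W_L$-graded $W_L$-modules for every Levi subgroup $L$. Then Conjecture~\ref{conj} holds for $M$ and $G$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop-levi} in degree zero to $L$, and then \eqref{eq-H0}, Lemma~\ref{lem-springer} and \eqref{eq-clifford}. We obtain isomorphisms of $W_L$-modules
\[
\Bigl(\bigoplus_{L'\subset L}D_{L'}\Bigr)^{W(L)}\cong\rH^0(\CR_L)\cong
\Bigl(\bigoplus_{L'\subset L}\ \bigoplus_{w\in\mathrm N_L(L')/L'}\Tr(\gamma w,\CS_{L'})\Bigr)^{W(L)}.
\]
By assumption, the right-hand side is the same for $L$ and $L^\vee$. The left-hand side is the sum of $D_L$ and terms determined by smaller Levi subgroups. By induction, $D_L\cong D_{L^\vee}$ as $W_L$-modules.

The Lie algebras of $S_L$ and $S_{L^\vee}$ are isomorphic $W_L$-modules. We conclude by Theorem~\ref{thm-DT}, Proposition~\ref{prop-levi} and Theorem~\ref{thm-BPS}.
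\end{proof}

\section{Duality for cuspidal local systems}

In this section, we prove the following statement.

\begin{theorem}\label{thm-cusp}
Let $G$ be simply connected and almost simple, either of classical type or of type $E_6$ or $E_7$. Then $\sT_L\cong\sT_{L^\vee}$ for every Levi subgroup $L$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-B}]
By symmetry, we may assume that $G$ is simply connected. By Theorem~\ref{thm-A}, both invariants are multiplicative in $G$, so we may also assume that $G$ is almost simple. In types $G_2$, $F_4$ and $E_8$ we have $G\cong G^\vee$. In the other types, combine Theorem~\ref{thm-cusp} with Proposition~\ref{prop-reduction}.
\end{proof}

We use Lusztig's classification of cuspidal local systems on nilpotent orbits \cite[\S\S10--15]{Lus84}.
\begin{itemize}
\item For $\SL_n$, there is one for each faithful central character, and there are no others. They have rank one.
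\item For $\Sp_n$, there is one if $n=(a^2-1)/4$ with $a$ odd, and none otherwise. The element $-1$ acts on it by $(-1)^{n/2}$.
\item For $\SO_n$ with $n\neq2$, there is one if $n=d^2$, and none otherwise. It has rank one. For $d\neq0$ it has two extensions to $\Or_n$, which we label $c_d$ and $c_{-d}=c_d\otimes\det$. The labels are chosen so that $-1$ acts on $c_d$ by $(-1)^{\lfloor d/2\rfloor}$ for all $d\in\Z$.
\item Call a local system for $\Spin_n$ \emph{genuine} if it does not descend to $\SO_n$. If $n$ is a triangular number, there is one genuine cuspidal local system for each genuine central character. Otherwise there is none.
\item The groups $G_2$ and $F_4$ have exactly one. The simply connected groups $E_6$ and $E_7$ have one for each nontrivial central character, and no others.
\end{itemize}
We also use that two commuting semisimple elements of a simply connected group lie in a common torus.

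\subsection{Fourier transform along the centre}

Let $C$ be a $W_L$-stable closed subgroup with $S_L\subset C\subset\mathrm Z(L)$. Put
\[
J=L/C,\qquad X=X^*(C),\qquad\sN=\Lambda\otimes X\cong\Hom(\Lambda,X),
\]
where the last identification uses the determinant form on $\Lambda$. We define two categories with an action of $\sN\rtimes\Gamma$.

The category $\CB$ consists of the $L$-equivariant cuspidal local systems on pairs $(\bar\rho,e)$, where $\bar\rho\colon\Lambda\to J$ has finite image and lifts to $L$. The lifts of $\bar\rho$ to $L_\der$ form a torsor under $\Hom(\Lambda,C\cap L_\der)$. An element of $\sN$ is a character of this group, and it acts on $\CB$ by tensoring with the associated rank one local system.

For the second category, note that $X_\C\times J^\vee\to L^\vee$ is a covering with group $X$. Let $\CB'$ consist of the $L^\vee$-equivariant cuspidal local systems on triples $(a,b,e)$. Here $a,b\in J^\vee$ have finite order and centralize $e$, and their commutator lies in $X_{\mathrm{tors}}=\ker(J^\vee\to L^\vee)$. The group $\sN$ acts by multiplying $(a,b)$ by central elements. The element $\gamma$ acts through a lift to the automorphism group of the free group on two letters. Since $G^\vee$ is adjoint, $L^\vee$ has connected centre. So we may equally well take equivariance under its adjoint group.

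\begin{proposition}\label{prop-fourier}
Assume that for all commuting elements $g\in\sN\gamma W_L$ and $g'\in\sN W_L$, the traces of $g'$ on $\Tr(g,\CB)$ and on $\Tr(g,\CB')$ agree. This holds in particular if $\CB\simeq\CB'$ equivariantly. Then $\sT_L\cong\sT_{L^\vee}$. The same holds for invariant direct summands of $\CB$ and $\CB'$ and the corresponding summands of $\sT_L$ and $\sT_{L^\vee}$.
\end{proposition}

\begin{proof}
Fix $g=\gamma w$. Since $w$ has finite order and $|\lambda|\neq1$, the map $1-g$ is invertible on $\sN_\Q$.

The covering above gives $\CS_{L^\vee}\simeq(\Vect[\sN_\Q]\boxtimes\CB')^{\sN}$. For each $n\in\sN$, the element $ng$ has exactly one fixed point in $\sN_\Q$. So \eqref{eq-clifford} yields
\[
\Tr(g,\CS_{L^\vee})\cong\Bigl(\prod_{n\in\sN}\Tr(ng,\CB')\Bigr)^{\sN}.
\]

On the other side, the lifts of $\bar\rho$ to $L$ with finite image form a torsor under $\Hom(\sN,\Q/\Z)$. Decomposing by characters, we obtain $\CS_L\simeq\bigcup_k\CB^{\sN/k\sN}$, where $k$ runs over sufficiently divisible integers.

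Choose $k_0$ such that $k_0\sN$ acts trivially on $\CB$. An $\sN$-invariant element of $\prod_n\Tr(ng,\CB)$ is periodic under the finite index subgroup $(1-g)k_0\sN$. It therefore comes from some $\sN/k\sN$. Hence \eqref{eq-clifford} gives the same formula for $\Tr(g,\CS_L)$, with $\CB$ in place of $\CB'$.

Both formulas are equivariant for the centralizer of $w$. By assumption, their right-hand sides are isomorphic.
\end{proof}

The same proof, with $\CB=\CB'=\Vect$ and $\sN$ a lattice, is Pontryagin duality between the fixed subgroups of $\gamma w$ on $\Hom(\sN,\Q/\Z)$ and on $\sN\otimes\Q/\Z$.

Suppose that $C=\mathrm Z(L)$. Then $\CB$ decomposes according to the central character and $\CB'$ according to the commutator. Both are elements of $X_{\mathrm{tors}}$, and we call the corresponding summands \emph{sectors}.

\begin{lemma}\label{lem-typeA}
Theorem~\ref{thm-cusp} holds if all simple factors of $L$ have type $A$.
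\end{lemma}

\begin{proof}
Take $C=\mathrm Z(L)$, so that $J=\prod\PGL_{n_i}$. Let $Y\subset X_{\mathrm{tors}}$ be the set of characters which are faithful on the centre of each $\SL_{n_i}$. The group $W_L$ fixes $Y$ pointwise, because $\mathrm Z(G)$ surjects onto $\pi_0\mathrm Z(L)$.

An isolated liftable $\bar\rho$ is trivial. So the simple objects of $\CB$ are indexed by $Y$, and $\sN$ and $\gamma$ act trivially. Each simple object has an $\mathrm N_G(L)$-equivariant structure by \cite[Theorem 9.2]{Lus84}. Hence $\CB\simeq\Vect[Y]$.

An isolated pair in $\SL_n$ whose commutator is a scalar of order $r$ has centralizer $\PGL_{n/r}$ in $\PGL_n$. It supports a cuspidal local system only if $r=n$. In that case the pairs with a given commutator form a single free $\PGL_n$-orbit. Hence $\CB'\simeq\Vect[Y]$ as well.
\end{proof}

This proves Theorem~\ref{thm-cusp} for $\SL_n$. From now on, $L$ has a simple factor which is not of type $A$.

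\subsection{Classical groups}\label{ssec-classical}

Let $(\,,)$ be the nondegenerate alternating pairing on $E[2]$ with values in $\{\pm1\}$. It identifies $E[2]$ with $\Lambda/2\Lambda$. For $d\in\Z^{E[2]}$, put
\[
(\sF d)_\chi=\sum_{\psi\in E[2]}(\chi,\psi)\,d_\psi.
\]
Then $\sF^2=4$ and $|\sF d|^2=4|d|^2$. The image of $\sF$ consists of the vectors whose entries have the same parity and have sum divisible by $4$. The map $\sF$ commutes with $\gamma$. For $\alpha\in\Lambda/2\Lambda$, it turns the sign change $d_\psi\mapsto\psi(\alpha)d_\psi$ into the translation of indices by $\alpha$.

An isolated homomorphism from $\Lambda$ to $\SO(V)$ or $\Sp(V)$ is a decomposition
\[
V=\bigoplus_{\chi\in E[2]}\chi\otimes V_\chi.
\]
In the orthogonal case, the determinant condition says that the three numbers $\dim V_\chi$ with $\chi\neq0$ have the same parity. The homomorphism lifts to $\Spin(V)$ if and only if they are even.

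Now let $G$ be a spin group. We call an object of $\CS_{L^\vee}$ \emph{twisted} if the lifts of $\rho$ to the symplectic or orthogonal group anticommute. We match non-genuine objects of $\CS_L$ with untwisted objects, and genuine objects with twisted ones.

By the classification in type $A$, non-genuine and untwisted objects exist only if all general linear blocks of $L$ are $\GL_1$. The same holds for all objects when $G$ is symplectic. Genuine and twisted objects exist only if all blocks are $\GL_2$.

\begin{lemma}\label{lem-untwisted}
Theorem~\ref{thm-cusp} holds for symplectic groups. For spin groups, the non-genuine part of $\sT_L$ is isomorphic to the untwisted part of $\sT_{L^\vee}$.
\end{lemma}

\begin{proof}
The image of $L$ in the classical group is $\GL_1^k\times J$. Let $C$ be the preimage of $\GL_1^k$. For spin groups, we let $\CB$ and $\CB'$ denote the non-genuine and untwisted summands.

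\emph{Type $C$.} Here $J=\Sp_{2r}$, and $\sN$ and $W_L$ act trivially. The simple objects of $\CB$ are indexed by the vectors $a\in(1+4\Z)^{E[2]}$ with $|a|^2=8r+4$, where $\dim V_\chi=(a_\chi^2-1)/4$. Those of $\CB'=\CS_{\SO_{2r+1}}$ are the restrictions of $\boxtimes_\chi c_{d_\chi}$. They are indexed by the vectors $d$, up to sign, such that $|d|^2=2r+1$ and the $d_\chi$ with $\chi\neq0$ have the same parity. This parity condition says that the odd numbers $(\sF d)_\chi$ are congruent modulo $4$. Hence
\begin{equation}\label{eq-BC}
a=\pm\sF d
\end{equation}
is a $\gamma$-equivariant bijection.

\emph{Type $B$.} Here $J=\SO_{2r+1}$ and $J^\vee=\Sp_{2r}$. The group $W_L$ acts trivially, and $\sN$ acts through $\Lambda/2\Lambda$. Both $\CB$ and $\CB'$ vanish if $r$ is odd. If $r$ is even, their simple objects are indexed by all the vectors $\pm d$ and $a$ above, respectively.

Moreover $\CB'\simeq\Vect[\{a\}]$, since $\gamma$ and $\Lambda/2\Lambda$ act by permuting the factors of an external product.

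In $\CB$, the spaces $V_\chi$ with $\chi\neq0$ have dimension divisible by $4$. An orientation of $V_\chi$ determines a volume element $\omega_\chi\in\Spin(V_\chi)$, and these are commuting involutions. So a choice of orientations determines the lift $\alpha\mapsto\prod_{\chi(\alpha)=-1}\omega_\chi$ of $\bar\rho$. Consequently, $\alpha$ acts on $\CB$ by tensoring with $\bigotimes_{\chi(\alpha)=-1}\det V_\chi$. Hence $\CB\simeq\Vect[\{\pm d\}]$, with $\Lambda/2\Lambda$ acting by sign changes. The bijection \eqref{eq-BC} now gives an equivariant equivalence $\CB\simeq\CB'$.

\emph{Type $D$.} Here $J=J^\vee=\SO_{2r}$. We first impose equivariance under $\Or_{2r}$. As in type $B$, the two resulting categories are $\Vect[Y]$ and $\Vect[Y']$. The set $Y$ consists of the vectors $d\in(2\Z)^{E[2]}$ with $|d|^2=2r$. The set $Y'$ consists of the vectors $d'$ with $|d'|^2=2r$, with entries of the same parity, and with $\sum\lfloor d'_\chi/2\rfloor$ even. The last two conditions say that $d'$ lies in the image of $\sF$. So $d'=\frac12\sF d$ is an equivariant bijection $Y\to Y'$.

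Passing to $\SO_{2r}$ gives $\CB\simeq\Vect[Y]^{\{\pm1\}}$ and $\CB'\simeq\Vect[Y']^{\{\pm1\}}$, where $-1$ acts by tensoring with $\det V$. The outer automorphism $\delta$ changes the sign of the equivariant structure. The group $W_L$ acts through $\delta$ in the same way on both sides.

There is one discrepancy. When the $d'_\chi$ are odd, an odd permutation of $E[2]$ changes the identification $\det V\cong\bigotimes\det V_\chi$ by a sign. Its action on such objects of $\CB'$ is therefore composed with $\delta$.

We check that this does not affect the traces in Proposition~\ref{prop-fourier}. Suppose that $g$ induces an odd permutation, so that $\gamma$ acts on $E[2]$ as a transposition. Let $g'$ commute with $g$. It induces the translation by some $\chi$ fixed by $\gamma$. The contribution of an object $\pm d'$ fixed by both elements can change only if this translation sends $d'$ to $-d'$. In that case $d$ is supported on the two characters exchanged by $\gamma$. Since $gd=\pm d$, its two entries have the same absolute value. Then $|d|^2$ is divisible by $8$, so the $d'_\chi$ are even and there is no discrepancy.
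\end{proof}

\begin{lemma}\label{lem-genuine}
Let $r\geq3$. There is a $\gamma$-equivariant bijection between the genuine simple objects of $\CS_{\Spin_r}$ and the twisted simple objects of $\CS_{(\Spin_r)^\vee}$.
\end{lemma}

\begin{proof}
For even $r$, each of the two sets has two halves exchanged by the outer automorphism. They are distinguished by the central character, respectively by the commutator of the lifts to $\Spin_r$. We fix one half on each side.

\emph{Genuine objects.} Each $\dim V_\chi$ is triangular, so it equals $2d_\chi^2+d_\chi$ for a unique $d_\chi\in\Z$. The lifting condition says that $d_\chi=2k_\chi$ for $\chi\neq0$.

A nonzero $V_\chi$ of even dimension carries two genuine cuspidal local systems, which are exchanged by $\Or(V_\chi)$. Hence the component group of $\SO(V)\cap\prod\Or(V_\chi)$ acts simply transitively on the products of such local systems with the chosen central character. Fix one such product. The objects with given $d$ then correspond to the four lifts $\rho$.

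Changing the lift by $\chi\in E[2]$ adds $\chi$ to the charge $\theta$. For $\chi\neq0$, the volume element of $V_\chi$ has square $(-1)^{k_\chi}$. So the genuine objects are indexed by the pairs $(d,\theta)$ with
\begin{equation}\label{eq-charge1}
2\theta=\sum_{\chi\neq0}k_\chi\chi.
\end{equation}

\emph{Twisted objects.} An irreducible anticommuting pair of finite order acts on a plane $U_\chi$ and is determined by its determinant $\chi\in E$. The plane $U_0$ is symplectic, and $U_\chi$ is orthogonal if $\chi$ has order two. The other planes are not self-dual.

An isolated anticommuting pair in $\Sp_{r-1}$ or $\SO_r$ therefore has the form $\bigoplus_{\chi\in E[2]}U_\chi\otimes V'_\chi$. If $r$ is odd, $V'_0$ is orthogonal and the other three spaces are symplectic. If $r$ is even, $V'_0$ is symplectic, and the other three are orthogonal with dimensions of the same parity.

We label the cuspidal local systems on the product of the four isometry groups as follows. Take $b\in\Z^{E[2]}$ with entries congruent to each other modulo $4$ and to $r$ modulo $2$. Put $\bar b_0=b_0+1$, and $\bar b_\chi=-b_\chi$ for $\chi\neq0$. If $\bar b_\chi$ is odd, let $V'_\chi$ be symplectic of dimension $(\bar b_\chi^2-1)/4$. If $\bar b_\chi$ is even, let $V'_\chi$ be orthogonal with local system $c_{\bar b_\chi/2}$.

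The congruences fix the signs of the odd entries of $\bar b$, so each local system has exactly one label. The dimension condition is $|\bar b|^2=2r+1$. By inspection modulo $8$, the element $-1$ of the $\chi$-th factor acts by
\[
s_\chi=(-1)^{\lfloor(b_\chi+2)/4\rfloor}.
\]

The centralizer in the adjoint group is generated by the image of this product and the central subgroup $\rho(\Lambda)$. We have $\rho(\alpha)$ in the first subgroup exactly when $\alpha\in2\Lambda$. For $\alpha\notin2\Lambda$, a lift of $\rho(\alpha)$ has square $-\chi(\alpha)$ on $U_\chi$. So the twisted objects are indexed by the pairs $(b,\theta)$ with
\begin{equation}\label{eq-charge2}
\prod_\chi s_\chi=1,\qquad2\theta=\sum_{s_\chi=-1}\chi.
\end{equation}

\emph{The bijection.} Send $(d,\theta)$ to $(\sF d,\theta)$. Put $k_0=\sum_{\chi\neq0}k_\chi$ and $u=d_0-2k_0$. Then $b=\sF d$ satisfies
\[
b_\chi=u+4k_\chi\quad(\chi\in E[2]),\qquad|\bar b|^2=4|d|^2+2\sum_\chi d_\chi+1=2r+1.
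\]
So $s_\chi=\pm(-1)^{k_\chi}$, with a sign independent of $\chi$. Since the elements of $E[2]$ have sum zero, \eqref{eq-charge1} is equivalent to \eqref{eq-charge2}.

Conversely, write a label $b$ as $(u+4k_\chi)_\chi$. The condition $\prod s_\chi=1$ says that $\sum k_\chi$ is even. There is then a unique $j\in\Z$ such that replacing $(u,k_\chi)$ by $(u-4j,k_\chi+j)$ achieves $k_0=\sum_{\chi\neq0}k_\chi$. This gives the inverse map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cusp} for spin groups]
It remains to compare the genuine and twisted parts. We have $L=(L_1\times\Spin_r)/\mu_2$, where $L_1\subset\Spin_{4k}$ is the preimage of $\GL_2^k$. The group $W_L$ is the group of signed permutations of $k$ letters, and it is realized in $\Spin_{4k}$.

An isolated $\rho$ takes values in $S_{L_1}\times\Spin_r$, where $S_{L_1}=\Gm^k$. The unique genuine cuspidal local system of $L_1$ is equivariant for its normalizer, by \cite[Theorem 9.2]{Lus84}. So the genuine part of $\CS_L$ is the product of $\Vect[E^k]$ and the genuine part of $\CS_{\Spin_r}$. The group $W_L$ acts on the first factor only.

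On the dual side, anticommuting pairs of finite order in $\GL_2^k$ are classified by their determinants in $E^k$. They have connected centralizers, and their classes do not change when the signs of the pair are changed. So the twisted part of $\CS_{L^\vee}$ has the same description in terms of $\CS_{(\Spin_r)^\vee}$. Now apply Lemma~\ref{lem-genuine}.
\end{proof}

\subsection{The groups \texorpdfstring{$E_6$ and $E_7$}{E6 and E7}}

Let $Z$ be the centre of $G$ and $\ell\in\{3,2\}$ its order. We identify $G^\vee$ with $G/Z$, and we take $C=\mathrm Z(L)$.

\begin{lemma}\label{lem-coprime}
Theorem~\ref{thm-cusp} holds if $\ell$ does not divide the order of $\mathrm Z(L_\der)$.
\end{lemma}

\begin{proof}
In this case $Z\subset S_L$, and $S_L\to L_{\mathrm{ab}}$ has degree prime to $\ell$. So each $\rho$ is uniquely the product of a homomorphism to $S_L[\ell^\infty]$ and a homomorphism whose image in $L_{\mathrm{ab}}$ has order prime to $\ell$. The same holds for $L^\vee=L/Z$, with the same homomorphisms of the second kind. Hence
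\[
\CS_L\simeq\CS'\boxtimes\Vect[\Hom(\Lambda,S_L[\ell^\infty])],\qquad
\CS_{L^\vee}\simeq\CS'\boxtimes\Vect[\Hom(\Lambda,S_{L^\vee}[\ell^\infty])]
\]
for one and the same $\Gamma$-category $\CS'$. The lattice $X_*(S_{L^\vee})=X^*(L_{\mathrm{ab}})$ has index prime to $\ell$ in $X^*(S_L)$. So the fixed subgroups of $\gamma w$ in the two second factors are Pontryagin dual.
\end{proof}

It remains to treat $L=G$ and the Levi subgroups of $E_7$ of types $D_4$, $D_4+A_1$, $D_5$, $D_5+A_1$ and $D_6$.

In Bourbaki's numbering, the only possible nonzero element of $X_{\mathrm{tors}}$ for $E_7$ is $\frac12(\alpha_2+\alpha_5+\alpha_7)$. It does not occur for $D_4$ or $D_5$. It restricts to a half-spin character for $D_6$. In types $D_4+A_1$ and $D_5+A_1$, the factor $A_1$ forces the nonzero sector, which restricts to the vector character of the factor of type $D$.

By \S\ref{ssec-classical}, a cuspidal object for $\SO_{2r}$ has $2r=|d|^2$, where the entries of $d$ have the same parity. It is liftable exactly when they are even, and then $-1$ acts by $(-1)^{r/2}$. If they are odd, then $2r\equiv4\pmod8$. It follows that both categories vanish in types $D_4+A_1$, $D_5$ and $D_5+A_1$, and in the zero sector of $D_6$. We are left with $D_4\subset E_7$, the nonzero sector of $D_6\subset E_7$, and $L=G$.

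\begin{lemma}\label{lem-list}
Let $\rho$ be an isolated homomorphism to the simply connected group of type $D_4$, $E_6$ or $E_7$, with root lattice $Q$. Let $\Psi$ be the root system of $H_\rho^\circ$, and $c$ a cuspidal local system for $H_\rho^\circ$.
\begin{enumerate}
\item Suppose that the centre of the ambient group acts trivially on $c$. Then $\Psi$ is $4A_1$, $3A_2$ or $2A_3+A_1$, respectively. The possible $c$ correspond to the generators of $Q/\Z\Psi\cong\Z/n$, where $n=2,3,4$.
\item Otherwise the type is $E_6$ or $E_7$. Either $\rho$ is central, or $\Psi$ is $A_5+A_1$ or $A_5+A_2$, respectively. In the latter case the possible $c$ correspond to the faithful characters of $\mathrm Z(H_\rho^\circ)\cong\mu_6$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Borel--de Siebenthal theory, the only other proper subsystems of full rank are $A_7$, $D_6+A_1$, $D_4+3A_1$ and $7A_1$ in $E_7$. The first subgroup is $\SL_8/\mu_2$, which has no cuspidal local system. Neither do $\Spin_8$ and $\Spin_{12}$. For $7A_1$, we have $Q/\Z\Psi\cong(\Z/2)^3$, and each nonzero class contains a root. So $\rho$ would embed this group in $E$, which is impossible.

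The remaining proper subsystems have type $A$. For them, $c$ is a character of the centre which is faithful on each factor. The central characters form the annihilator of $Q/\Z\Psi$ in the discriminant group of $\Z\Psi$.

For $4A_1$, $3A_2$ and $2A_3+A_1$, the group $Q/\Z\Psi$ is generated by $(1,\dots,1)$. The only elements of the annihilator which are faithful on each factor are $\pm(1,\dots,1)$. For $A_5+A_1$ and $A_5+A_2$, the annihilator is cyclic of order $6$ and is generated by $(1,1)$.
\end{proof}

\begin{lemma}\label{lem-zero}
For $L=G$ and for $D_4\subset E_7$, the zero sectors of $\sT_L$ and $\sT_{L^\vee}$ are isomorphic.
\end{lemma}

\begin{proof}
Identify $J^\vee$ with $L_\der$ by pinnings, and let $Z_1$ be the centre of $L_\der$. Let $\varpi$ be the fundamental coweight of the trivalent node. It lies in the coroot lattice.

By Lemma~\ref{lem-list}, the homomorphisms to $J$ that occur are the $\bar\rho=\varpi\circ\theta$, with $\theta\in E$ of order $n$. The normalizer of $\Psi$ permutes the generators of $Q/\Z\Psi$ transitively. So we may normalize the parameter $\theta$ to be the charge, and then the cuspidal local system $c$ for $H_{\bar\rho}^\circ$ is determined. Only the charges fixed by $\gamma$ contribute, and for them $\gamma$ fixes $\varpi\circ\theta$ itself.

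The group $Z_1$ fixes the relevant vertex of the alcove, so $\pi_0H_{\bar\rho}\cong Z_1$. This group acts freely on the lifts of $\bar\rho$, through $\Hom(\Lambda/\ker\theta,Z_1)$.

The local system $c$ extends to an $H_{\bar\rho}$-equivariant local system $\bar c$. For $E_6$ and $E_7$, this holds because $Z_1$ is cyclic. For $D_4$, use $c_2\boxtimes c_2$ on $\Or_4\wr\mathfrak S_2$.

In the latter case $W_L$ acts through the group $\mathfrak S_3$ of pinned automorphisms, which fixes $\varpi$. The four extensions form a torsor under $Z_1^*$. Since $\rH^1(\mathfrak S_3,Z_1^*)=0$ and $\rH^2(\mathfrak S_3,\C^\times)=0$, we can take $\bar c$ to be $\mathfrak S_3$-equivariant.

In charge $\theta$, the simple objects of $\CB$ are the twists of $\bar c$ by $Z_1^*$. Those of $\CB'$ are the pullbacks of $\bar c$ to the conjugacy classes of lifts. In both cases $\sN$ acts transitively through $\Lambda\otimes Z_1^*$. The two stabilizers are
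\[
\ker\theta\otimes Z_1^*\qquad\text{and}\qquad\Hom(\Lambda/\ker\theta,Z_1^*).
\]
They coincide as subgroups of $\Lambda\otimes Z_1^*$, since $\ker\theta$ is Lagrangian modulo $n$.

The object $\bar c$ is $\Gamma$-equivariant, and the lift $\varpi\circ\theta$ is fixed by $\gamma$ and by the pinned automorphisms. Together they identify both categories with $\Vect[Y]$, where $Y$ is the quotient of $\Lambda\otimes Z_1^*$ by this stabilizer. Now apply Proposition~\ref{prop-fourier}.
\end{proof}

\begin{lemma}\label{lem-nonzero}
In each nonzero sector of $\CS_G$ and of $\CS_{G^\vee}$, the charge is a bijection from the simple objects onto $E[6]$.
\end{lemma}

\begin{proof}
For $G$, use Lemma~\ref{lem-list}(ii). The central $\rho$ give each charge in $E[\ell]$ once. For the other subsystem, $\rho\colon\Lambda\to\mu_6$ is any homomorphism which does not factor through $Z$. The choices of $c$ in a given sector are conjugate, and no nontrivial diagram automorphism of $\Psi$ fixes $c$. So we obtain each charge in $E[6]\setminus E[\ell]$ once.

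For $G^\vee$, we use the subgroup $\SL_\ell\times G_1\subset G$, where $G_1$ is $G_2$ or $F_4$. The centre of $\SL_\ell$ is $Z$, and
\[
\mathfrak g=\mathfrak{sl}_\ell\oplus\mathfrak g_1\oplus(\mathfrak{sl}_\ell\otimes V),\qquad\dim V=7\text{ or }26.
\]
Let $S$ be a maximal torus of $G_1$. Its centralizer $L_0$ in $G$ has type $2A_2$ or $3A_1$, and $W_{L_0}$ is the Weyl group of $G_1$. Let $\rho_0\colon\Lambda\to\PGL_\ell$ be the irreducible homomorphism with the given commutator.

By the classification of almost commuting pairs \cite[\S4]{BFM}, every $\rho$ in this sector is conjugate to $\rho_0\cdot s$ with $s\colon\Lambda\to S$. Moreover, $S$ is a maximal torus of its centralizer. The $L_0$-conjugacy class of $\rho_0\cdot s$ is determined by the induced map
\[
y\colon X^*(L_0)\to E.
\]
Here $X^*(L_0)\subset X^*(S)$ is the lattice spanned by the long roots. The $G$-conjugacy classes correspond to the $W_{L_0}$-orbits of such $y$.

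The weight space in $\mathfrak g$ of a long root of $G_1$ is the trivial representation of $\rho_0$. That of a short root is the regular representation of $\Lambda/\ell\Lambda$. Hence the root system $\Psi$ of $H_\rho^\circ$ consists of the long roots $\beta$ with $y(\beta)=0$ and the short roots $\beta$ with $y(\ell\beta)=0$. So $\Psi$ is dual to a closed subsystem of the dual root system. Below, a tilde marks factors consisting of short roots.

For $G_2$, the isolated centralizers are $G_2$, $\SO_4$ and $\PGL_3$. The last has no cuspidal local system. For $F_4$, the candidates for $\Psi$ are
\[
F_4,\quad A_2+\tilde A_2,\quad C_4,\quad\tilde D_4,\quad B_3+\tilde A_1,\quad B_2+2\tilde A_1,\quad\tilde A_3+A_1,\quad4\tilde A_1.
\]
The types $C_4$, $D_4$, $B_3$ and $B_2$ have no cuspidal local systems. The group of type $\tilde A_3+A_1$ has none, because its centre has order two. The type $4\tilde A_1$ would require $y$ to embed $(\Z/2)^3$ in $E$.

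Put $\ell'=6/\ell$. We conclude that either $y=0$ and $H_\rho^\circ=G_1$, or $H_\rho^\circ=(\SL_{\ell'}\times\SL_{\ell'})/\mu_{\ell'}$. In the second case we may take $s$ to be a nontrivial homomorphism to the centre $\mu_{\ell'}$, and $c$ corresponds to a faithful character of this centre.

In both cases the stabilizer of $(y,c)$ in $W_{L_0}$ is the Weyl group of $\Psi$. The classes of pairs $(y,c)$ correspond bijectively to $E[\ell']$, through the action of $s$ on $c$. The stabilizer of $c$ in $H_\rho$ is $\rho_0(\Lambda)\times H_\rho^\circ$. So the extensions of $c$ add an arbitrary element of $E[\ell]$ to the charge.
\end{proof}

\begin{lemma}\label{lem-D6}
For $D_6\subset E_7$, the nonzero sectors of $\sT_L$ and $\sT_{L^\vee}$ are isomorphic.
\end{lemma}

\begin{proof}
Let $L_*$ be $L$ or $L^\vee$. Its connected centre $\Gm$ is the maximal torus of a subgroup $\SL_2$ which commutes with the derived group and meets it in $\mu_2$. This $\SL_2$ realizes $W_L=\{\pm1\}$. In particular, $W_L$ acts trivially on $\CS_{L_*/\Gm}$.

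We claim that the charges which occur are the $\theta$ of order $4$. If $\gamma$ fixes $\theta$ and $x=2\theta$, we further claim the following.
\begin{enumerate}
\item Twisting by $E=\Hom(\Lambda,\Gm)_{\mathrm{tors}}$ is transitive on the simple objects of charge $\theta$. The stabilizer of an object, and of the class of its homomorphism $\rho$, is $\langle x\rangle$.
\item These objects are pulled back from a single $\gamma$-fixed simple object of $\CS_{L_*/\Gm}$.
\item One of them lies over a homomorphism to the derived group whose class is fixed by $\gamma$.
\end{enumerate}
These claims identify the part of charge $\theta$ with $\Vect[E/\langle x\rangle]$, as a $\Gamma$-category, on both sides. This implies the lemma.

For $L$, we use the genuine objects of $\Spin_{12}$ listed in the proof of Lemma~\ref{lem-genuine}. Two of the spaces $V_\chi$ have dimension $6$ and the others vanish. By \eqref{eq-charge1}, the two indices differ by $x$. The subgroup $\mu_2$ maps onto $\{\pm1\}\subset\SO_{12}$, so twisting by $E[2]$ translates the indices. This gives (i).

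Take the indices $0$ and $x$. We may then choose $\rho$ to be the composite of $\theta$ with an isomorphism $\mu_4\cong\mathrm Z(\Spin(V_x))$. This $\rho$ is itself fixed by $\gamma$, which gives (iii). Its local system extends to the centralizer in $L/\Gm$, since $\langle x\rangle$ is cyclic. This gives (ii).

For $L^\vee$, we have $L^\vee/\Gm=\mathrm{PSO}_{12}$. The derived group is $\Spin_{12}/\langle m\rangle$, where $m$ is the commutator. By \eqref{eq-charge2}, the twisted objects have $\dim V'_0=2$ and $\dim V'_x=4$, with local system $c_2$ or $c_{-2}$ on $V'_x$. Both objects of charge $\theta$ are fixed by $\gamma$.

A reflection in $\Or(V'_x)$ acts as $-1$ on one copy of $U_x$. In $\Spin_{12}$, its commutator with a lift of $\rho(\alpha)$ is $\det(\rho(\alpha)|_{U_x})=x(\alpha)$. The identity component and $\rho(\Lambda)$ fix the lifts to $L^\vee$. So the classes of lifts form a torsor under $E/\langle x\rangle$. The centralizer of a lift maps onto the subgroup of index two on which $c_2$ and $c_{-2}$ agree. This gives (i) and (ii).

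Finally, consider the homomorphism $\SL_2\times\Sp_6\to\Spin_{12}$ which sends $-1\in\SL_2$ to $m$. Multiply the homomorphism $\Lambda\to\PGL_2$ defined by $U_0$ with the homomorphism $(0,\theta,\theta)\in E^3$ to the maximal torus of $\Sp_6$. Since $U_0\otimes\theta\cong U_x$, the product has the required type. Its class is fixed by $\gamma$, which gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cusp} for $E_6$ and $E_7$]
The proper Levi subgroups are covered by Lemmas~\ref{lem-typeA}, \ref{lem-coprime}, \ref{lem-zero} and~\ref{lem-D6}, together with the vanishing noted before Lemma~\ref{lem-list}. For $L=G$, the group $W_L$ is trivial. The zero sectors agree by Lemma~\ref{lem-zero}. By Lemma~\ref{lem-nonzero}, each of the $\ell-1$ nonzero sectors contributes $\C[E[6]^\gamma]$ on both sides.
\end{proof}

\end{document}
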